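# COVARIANCE BREAK DETECTION UP TO THE CRITICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

Aue, Hörmann, Horváth and Reimherr found the null distributions of two studentized CUSUM statistics for the covariance matrix of a $d$-dimensional time series, with $d$ fixed. We show that, with an explicit estimator of the long-run covariance, these distributions remain valid for every sequence $d=o(\sqrt n)$. The only hypothesis is a dimension-free form of theirs: four moments and summable approximation errors. The integral-type test detects breaks at the minimax rate. The range is optimal: beyond it the long-run covariance cannot be estimated consistently, and no test of any kind keeps the same power guarantee.

**1. Introduction.** The covariance matrix of a $d$-dimensional time series has $p=d(d+1)/2$ free entries, so testing its stability is a high-dimensional problem even for a moderate number of series. The test of Aue, Hörmann, Horváth and Reimherr [2] measures the cumulative sums (CUSUMs) of these entries in the metric of their estimated long-run covariance. It needs no parametric model and only four moments. Its null distribution is derived in Theorem 2.1 of [2] for fixed $d$. Large dimensions are treated there by letting $d\to\infty$ after the sample size $n$, which does not say how large $d$ may be for a given $n$.

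Jirak [10] let the dimension of such statistics grow by way of strong approximations. The strongest sequential coupling we know for dependent vectors is that of Mies and Steland [18]. Its error vanishes only for $p$ below $n^{1/4}$, and this exponent is approached as the number of moments tends to infinity. Gupta and Seo [7] correct Wald tests for breaks in regressions of growing dimension. Li [14] reaches $p/n\to\gamma\in(0,1)$ for a studentized statistic, with different critical values, but needs independent observations generated from independent coordinates.

Larger dimensions are accessible if studentization by a matrix is given up; see [6, 15, 19] and, closest to our setting, Wang, Zhou, Liu and Feng [20]. The last paper treats the Euclidean norm of the CUSUM process. It assumes sub-Gaussian tails, stretched exponential decay of dependence, bounds on cumulants up to order eight and a well-conditioned long-run covariance. Products of observations are not sub-Gaussian even for Gaussian data.

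We prove that the limit laws of [2] hold throughout the range $p=o(n)$, without extra moments or a faster decay of dependence, and that this range cannot be enlarged. The statistics and critical values are unchanged. What is new is the estimator of the long-run covariance, which must be chosen with care: the statistics have size $p$ and fluctuations of size $\sqrt p$, so consistency alone is not enough.

Our estimator is a pilot matrix times a scalar. The scalar cancels the contribution of pairs of observations in the same long block, which carries both the bias and the effect of heavy tails. Removing diagonal terms goes back to [3, 5], and its versions for time series appear in [15, 19, 20]. Here it is built into the studentization, and what remains is a martingale that needs only second moments of the products. The analysis of the pilot adapts truncation arguments known for independent data [12, 17].

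Section 2 states the main results. Section 3 treats an unknown mean and Section 4 gives examples. Appendix A contains a limit theorem for quadratic forms of block sums, and Appendix B the remaining proofs.

**2. Main results.** We write $|\cdot|$ for the Euclidean norm, $|\cdot|_E$ and $|\cdot|_F$ for the operator and Frobenius norms, and $\|\cdot\|_q$ for the $L^q$-norm. For a random vector $\xi\in\mathbb R^p$ put
$$\rho(\xi)=\sup_{|u|=1}\|u^T\xi\|_2,\qquad\text{so that}\qquad \|\xi\|_2\le\sqrt p\,\rho(\xi).$$
The dimension and the law of the data may depend on $n$. Constants $c,C>0$ do not.

Let $y_j=f(\varepsilon_j,\varepsilon_{j-1},\ldots)\in\mathbb R^d$, with independent, identically distributed (i.i.d.) $\varepsilon_j$ and $E|y_0|^4<\infty$. Until Section 3 we take $Ey_0=0$. Set
$$x_j=\operatorname{vech}[y_jy_j^T],\qquad \Sigma=\sum_{j\in\mathbb Z}\operatorname{Cov}(x_0,x_j),\qquad z_j=\Sigma^{-1/2}(x_j-Ex_j),$$
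and $z_j^{(r)}=E[z_j\mid\varepsilon_j,\ldots,\varepsilon_{j-r}]$.

ASSUMPTION 2.1. The matrix $\Sigma$ exists and is positive definite, and:

(a) $\rho(z_0-z_0^{(r)})\le\delta_r$ for $r\ge0$, where $(\delta_r)$ is summable and does not depend on $n$;

(b) the variables $(u^Tz_0)^2$, $|u|=1$, $n\ge1$, are uniformly integrable.

We may take $(\delta_r)$ nonincreasing. For a single process of fixed dimension with invertible $\Sigma$, part (b) is automatic and part (a) follows from Assumption 2.1 of [2]; see the proof of Theorem A.2 there. Our assumption is invariant under invertible linear transformations of the $y_j$, so it does not restrict the condition number of $\Sigma$.

With $w_{j,k}=1\{j\le k\}-k/n$ and $S_k=n^{-1/2}\sum_{j=1}^nw_{j,k}x_j$, the statistics of [2] are
$$\Lambda_n=\max_{1\le k\le n}S_k^T\hat\Sigma^{-1}S_k,\qquad \Omega_n=\frac1n\sum_{k=1}^nS_k^T\hat\Sigma^{-1}S_k .$$
We set them equal to $+\infty$ if $\hat\Sigma$ is singular. They are compared with
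$$\Lambda(p)=\sup_{0\le t\le1}\sum_{i=1}^pB_i^2(t),\qquad \Omega(p)=\sum_{i=1}^p\int_0^1B_i^2(t)\,dt,$$
where the $B_i$ are independent Brownian bridges.

To define $\hat\Sigma$, suppose that $p=o(n)$ and choose integers $K=K_n$ with
$$K\to\infty,\qquad K^3p/n\to0, \tag{2.1}$$
for example $K=\lceil(n/p)^{1/4}\rceil$. Let $m=\lfloor n/K\rfloor$ and $I_l=\{(l-1)m+1,\ldots,lm\}$ for $1\le l\le K$.

*The pilot.* It is computed from $m=o(n)$ observations. These are either $y_1,\ldots,y_m$, or observations $y_{1-m},\ldots,y_0$ that were set aside before forming the CUSUM. Cut them into $N=\lfloor m/(2K)\rfloor$ consecutive batches of length $2K$. Let $Y_i$ be $(2K)^{-1/2}$ times the difference between the sums of the $x_j$ over the two halves of batch $i$. The *plain pilot* is
$$\check\Sigma=\frac1N\sum_{i=1}^NY_iY_i^T .$$
We also consider a *robust pilot*. With $\varphi(a)=\min\{a^2,\sqrt K\}$, this is the first matrix, in a fixed enumeration of the positive definite rational matrices, that comes within $1/n$ of the infimum of the continuous function
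$$J(M)=\sup_{u^TMu=1}\Big|\frac1N\sum_{i=1}^N\varphi(u^TY_i)-1\Big| .$$
The plain pilot is the one to compute. The robust pilot serves to show that consistency in operator norm can be had at the same time.

*The scalar.* Let $\bar x_l$ be the mean of the $x_j$ over $I_l$, with $l$ read modulo $K$. Put
$$u_l^\pm(k)=\frac1{\sqrt n}\sum_{j\in I_l}w_{j,k}(x_j-\bar x_{l\pm1}),\qquad D_k=\sum_{l=1}^Ku_l^+(k)^T\check\Sigma^{-1}u_l^-(k),$$
and $Q_k=S_k^T\check\Sigma^{-1}S_k$. Write $\bar D$ and $\bar Q$ for the averages over $1\le k\le n$. We use
$$\hat\Sigma=\hat c\,\check\Sigma,\qquad \hat c=\frac4p\max_k|D_k|\ \text{ for }\Lambda_n,\qquad \hat c=\frac6p|\bar D|\ \text{ for }\Omega_n. \tag{2.2}$$

THEOREM 2.1 (Null distribution). *Let Assumption 2.1 hold and let $p=o(n)$. For the estimator (2.2), with either pilot in either position,*
$$\sup_x|P(\Lambda_n\le x)-P(\Lambda(p)\le x)|\to0,\qquad \sup_x|P(\Omega_n\le x)-P(\Omega(p)\le x)|\to0 .$$
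*Moreover, $\hat c\to1$ in probability, and with the robust pilot*
$$|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I|_E=o_P(1). \tag{2.3}$$

The dimension may stay fixed, diverge or oscillate. Relation (2.3) is the scale-free form of the consistency condition (2.6) in [2]. When $p\to\infty$, no theorem can cover all consistent estimators, because multiplying $\hat\Sigma$ by $1+p^{-1/4}$ preserves (2.3) and shifts the statistics by an amount of order $p^{3/4}$.

We turn to the alternative of a single break.

ASSUMPTION 2.2. Let $k^*=\lfloor\theta n\rfloor$ with $\theta\in(0,1)$ fixed. Then $y_j=y_j'$ for $j\le k^*$ and $y_j=y_j''$ for $j>k^*$. The two processes are centered, are driven by the same innovations and satisfy Assumption 2.1, with long-run covariances $\Sigma$ and $\Sigma''\le C\Sigma$.

The size of the break is measured by
$$\nu_n=n\,\Delta^T\Sigma^{-1}\Delta,\qquad \Delta=\operatorname{vech}[\operatorname{Cov}(y_0'')-\operatorname{Cov}(y_0')].$$

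THEOREM 2.2 (Power). *Let Assumption 2.2 hold, let $p=o(n)$, and compute either pilot from $y_{1-m},\ldots,y_0$. If $\nu_n/\sqrt p\to\infty$, then $(\Omega_n-p/6)/\sqrt p\to\infty$ in probability.*

Since $\Omega(p)$ has mean $p/6$ and variance $p/45$, the test then has asymptotic power one. For independent Gaussian data with covariance $I$ before the break, the condition says that the change has Frobenius norm of larger order than $\sqrt{d/n}$. By Cai and Ma [4], Theorem 1, this rate cannot be improved even if the break date is known.

THEOREM 2.3 (Optimality of the range). *Let $d$ be even, and allow procedures to use $y_{1-n},\ldots,y_n$.*

(i) *If $p/n$ does not tend to zero, no estimator satisfies (2.3) for all i.i.d. arrays that obey Assumption 2.1.*

(ii) *Let $p/n\to\infty$ and $d/n\to0$. For every test with asymptotic level $\alpha$ under i.i.d. $N(0,I)$ observations, there are independent observations obeying Assumption 2.2, with $\nu_n/\sqrt p\to\infty$, against which the asymptotic power is at most $\alpha$.*

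Thus a consistent estimator that yields the limit laws of [2] exists if and only if $d=o(\sqrt n)$. We make no claim about the uncorrected Bartlett estimator, and the power statement is proved only for $\Omega_n$ with the pilot sample set aside.

**3. Extensions.** If the mean $\mu=Ey_0$ is unknown, replace $y_j$ by $y_j-n^{-1}\sum_{i=1}^ny_i$ in $S_k$ and $u_l^\pm(k)$. In the pilot, center the $m$ observations used by their own mean.

THEOREM 3.1. *Let $p=o(n)$ and let $(y_j-\mu)$ satisfy Assumption 2.1. Suppose that*
$$\Sigma\ge cI,\qquad E\max_{k\le r}\Big|\sum_{j=1}^k(y_j-\mu)\Big|^2\le Crd\quad(r\ge1). \tag{3.1}$$
*Then Theorem 2.1 holds for the mean corrected statistics.*

For fixed $d$, (3.1) follows from the assumptions of [2] by the argument of Lemma A.1.

The proofs of Theorems 2.1 and 2.2 do not use the quadratic form of $x_j$. They apply to any vector of $p=o(n)$ functions of the observations that satisfies the assumptions, such as the products of fractional powers proposed for heavy tails in Section 3.2 of [2].

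**4. Examples.** Consider the linear filter $y_j=\sum_{l\ge0}C_le_{j-l}$ with $d\times d$ coefficients. Let the coordinate processes $(e_{j,a})_j$, $1\le a\le d$, be centered causal functions of mutually independent i.i.d. sequences. Let $e_{j,a}^{(r)}$ be the conditional expectation of $e_{j,a}$ given its last $r+1$ innovations.

THEOREM 4.1. *Suppose that the $e_{0,a}^4$ are uniformly integrable over $a$ and $n$, and that $\Sigma\ge cI$. Suppose also that $\|e_{0,a}-e_{0,a}^{(r)}\|_4\le b_r$ and $|C_l|_E\le c_l$ for fixed sequences with $\sum b_r+\sum lc_l<\infty$. Then Assumption 2.1 and (3.1) hold.*

This covers uniformly stable vector ARMA models with independent GARCH noise components and $\Sigma\ge cI$. If $y_j=e_j$, then $\Sigma$ is diagonal, and its lower bound concerns only the long-run variances of the products $e_{j,a}e_{j,b}$. By invariance, Assumption 2.1 then holds for $y_j=Le_j$ with any invertible loading matrix $L$.

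## APPENDIX A: QUADRATIC FORMS OF BLOCK SUMS

Assumption 2.1 and (2.1) are in force. Let $T_r=z_1+\cdots+z_r$.

LEMMA A.1. (i) *The variables $r^{-1}\max_{k\le r}(u^TT_k)^2$ are uniformly integrable over $r$, $n$ and $|u|=1$.*

(ii) *If $\sigma_1,\ldots,\sigma_r\in\{-1,1\}$ change sign at most once, then $|\operatorname{Cov}(r^{-1/2}\sum\sigma_jz_j)-I|_E\to0$ as $r\to\infty$, uniformly in $n$.*

PROOF. (i) We use Hannan's decomposition [9]. Let $\zeta_j=u^Tz_j$, $\mathcal F_j=\sigma(\varepsilon_i:i\le j)$ and $\mathcal P_j=E[\,\cdot\mid\mathcal F_j]-E[\,\cdot\mid\mathcal F_{j-1}]$. For $h\ge1$ we have $\|E[\zeta_0\mid\mathcal F_{-h}]\|_2\le\delta_{h-1}$. Hence $\zeta_j=\sum_{h\ge0}\mathcal P_{j-h}\zeta_j$, and each $(\mathcal P_{j-h}\zeta_j)_j$ is a martingale difference sequence.

By Doob's inequality, the terms with $h>H$ contribute at most $2\sum_{h\ge H}\delta_h$ to the $L^2$-norm of $r^{-1/2}\max_k|u^TT_k|$. For $h\le H$, split $\zeta_j$ according to whether $|\zeta_j|\le M$. The bounded part contributes at most $C(H+1)M$ in $L^4$, by Burkholder's inequality. The other part contributes at most $2(H+1)\|\zeta_01\{|\zeta_0|>M\}\|_2$ in $L^2$. The maximum is therefore dominated by a variable bounded in $L^4$ plus one that is arbitrarily small in $L^2$.

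(ii) For $h\ge1$, $z_h^{(h-1)}$ is independent of $z_0$, so $|\operatorname{Cov}(z_0,z_h)|_E\le C\delta_{h-1}$. The matrix in question is a combination of the $\operatorname{Cov}(z_0,z_h)$ with coefficients bounded by $\min\{2,3|h|/r\}$. Apply dominated convergence. □

Let $V_1(\cdot),\ldots,V_K(\cdot)$ be independent copies of $(m^{-1/2}T_r)_{0\le r\le m}$, with indices modulo $K$. Put $V_l=V_l(m)$ and $\kappa=m/n$. Let $A$ be a random positive definite matrix such that $(A,V_1(\cdot))$ is independent of the other blocks and
$$|A|_E\le1+o_P(1),\qquad |A-I|_F^2=o_P(p). \tag{A.1}$$
Write $\langle a,b\rangle=a^TAb$. To each $k\le n$ attach
$$t=k/n,\qquad s=\min\{\lceil k/m\rceil,K\},\qquad r=\min\{k-(s-1)m,m\},$$
so that $|t-s/K|\le2/K$ for large $n$. With $v_l=1\{l<s\}-t$ and $\bar w_l=v_l+1\{l=s\}r/m$, define
$$U_l=\sqrt\kappa\,\big(v_lV_l+1\{l=s\}V_s(r)\big),\qquad U_l^\pm=U_l-\sqrt\kappa\,\bar w_lV_{l\pm1},$$
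$$Q_k^*=\Big\langle\sum_lU_l,\sum_lU_l\Big\rangle,\qquad D_k^*=\sum_l\langle U_l^+,U_l^-\rangle .$$

THEOREM A.1. (a) *$\max_k|D_k^*/p-t(1-t)|=o_P(1)$.*

(b) *If $p$ is fixed, then $\max_kQ_k^*\to\Lambda(p)$ and $\bar Q^*\to\Omega(p)$ in distribution.*

(c) *If $p\to\infty$, then, in distribution,*
$$\frac{\max_kQ_k^*-\max_k|D_k^*|}{\sqrt p}\to N\Big(0,\frac18\Big),\qquad \frac{\bar Q^*-|\bar D^*|}{\sqrt p}\to N\Big(0,\frac1{45}\Big).$$

PROOF. Let $W_l=p^{-1}\max_r|V_l(r)|^2$. Averaging Lemma A.1(i) over the coordinates shows that these variables are uniformly integrable. We condition on $(A,V_1(\cdot))$. It then suffices to treat deterministic $A$ and $V_1(\cdot)$ with
$$|A|_E\le2,\qquad |A-I|_F^2=o(p),\qquad W_1\le L$$
for an arbitrary fixed $L$, on which constants may depend.

Uniform integrability gives $\max_lW_l=o_P(K)$. By Lemma A.1(ii), $\Gamma=\operatorname{Cov}(V_2)$ satisfies $|\Gamma-I|_E\to0$. Hence $\operatorname{tr}(A\Gamma)/p\to1$ and $\operatorname{tr}((A\Gamma)^2)/p\to1$. Put $g_{ll'}=\langle V_l,V_{l'}\rangle$. For $l<l'$ these variables are centered and orthogonal, with $Eg_{ll'}^2\le Cp$.

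*Step* 1: *proof of* (a). The term $l=s$ of $D_k^*$ is at most $C\kappa p\max_lW_l=o_P(p)$ in absolute value. The other terms equal $\kappa pv_l^2q_l$, where $q_l=\langle V_l-V_{l+1},V_l-V_{l-1}\rangle/p$. For $3\le l\le K-1$ the $q_l$ are 2-dependent and uniformly integrable, with mean $\operatorname{tr}(A\Gamma)/p$. The three remaining ones are $o_P(K)$. Truncation and Kolmogorov's inequality, applied in each residue class modulo 3, give
$$\max_s\Big|\sum_{l\le s}(q_l-1)\Big|=o_P(K).$$
Thus $D_k^*/p=t(1-t)^2+(1-t)t^2+o_P(1)$ uniformly in $k$.

*Step* 2: *proof of* (b). Here $A\to I$, and
$$\sum_lU_l=\sqrt\kappa\Big(\sum_{l<s}V_l+V_s(r)-t\sum_lV_l\Big). \tag{A.2}$$
The term $\sqrt\kappa V_s(r)$ is uniformly $o_P(1)$. The $V_l$, $l\ge2$, satisfy Lindeberg's condition. Donsker's theorem for triangular arrays and the continuous mapping theorem give (b).

*Step* 3: *the off-diagonal part.* From now on $p\to\infty$. The terms $\langle U_l,U_l\rangle$ cancel in $R_k=Q_k^*-D_k^*$, which leaves $R_k=G_k+F_k+H_k$ with
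$$G_k=\kappa\sum_{l\ne l'}v_lv_{l'}g_{ll'},$$
$$F_k=\kappa\Big\langle V_s(r),\,2\sum_{l\ne s}v_lV_l+\bar w_s(V_{s+1}+V_{s-1})\Big\rangle,$$
$$H_k=\kappa\sum_l\big\{\bar w_lv_l(g_{l,l+1}+g_{l,l-1})-\bar w_l^2g_{l-1,l+1}\big\}.$$

The coefficients in $H_k$ are bounded, and constant on each of $\{l<s\}$ and $\{l>s\}$. Apart from boundedly many terms at the ends, each of the three sequences of $g$'s is a martingale difference sequence. Doob's inequality gives $\max_k|H_k|=O_P(\kappa\sqrt{Kp})=o_P(\sqrt p)$.

Next, $F_k$ is a bounded combination of four terms $\kappa\langle V_s(r),h_s\rangle$, where $h_s$ is $\sum_{l<s}V_l$, $\sum_{l>s}V_l$ or $V_{s\pm1}$. In each case $h_s$ is independent of block $s$, and $\max_s|h_s|=O_P(\sqrt{Kp})$. For fixed $M,\beta>0$, conditioning on $h_s$ gives
$$P\Big(\max_{s\ge2}\max_r\kappa|\langle V_s(r),h_s\rangle|>\beta\sqrt p,\ \max_s|h_s|\le M\sqrt{Kp}\Big)\le K\sup_{|u|=1}P\Big(\max_r|u^TV_2(r)|>\frac{\beta\sqrt K}{2M}\Big).$$
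The right side tends to zero by Lemma A.1(i). Hence $\max_{k>m}|F_k|=o_P(\sqrt p)$. For $k\le m$ the vector $V_1(r)$ is deterministic, so $EF_k^2\le Cp/K$. It follows that
$$\max_{k>m}|R_k-G_k|=o_P(\sqrt p),\qquad \bar R-\bar G=o_P(\sqrt p). \tag{A.3}$$

*Step* 4: *localization of the maximum.* Let $M_s=\kappa\sum_{l<l'\le s}g_{ll'}$ and $M_s'=\kappa\sum_{s<l<l'}g_{ll'}$. Then
$$G_k=2\{(1-t)M_{s-1}+tM'_{s-1}-t(1-t)M_K\}.$$
For $s\ge1$, $(M_s)$ is a martingale and $(M_s')$ is a reverse martingale. Their increments have variance at most $Cp/K$. By Doob's inequality, $\max_{k>m}|G_k|=O_P(\sqrt p)$ and, for $0<\gamma<1/4$,
$$E\max_{|t-1/2|\le\gamma}|G_k-G_{\lfloor n/2\rfloor}|^2\le Cp(\gamma+1/K). \tag{A.4}$$

Together with (a) and (A.3), the first bound shows that $Q_k^*/p-t(1-t)=o_P(1)$ uniformly in $k>m$. By (A.2) this also holds for $k\le m$. Therefore maximizers $k_Q$ of $Q_k^*$ and $k_D$ of $|D_k^*|$ are both $n/2+o_P(n)$. With probability tending to one, $D_{k_D}^*$ and $\bar D^*$ are positive, and then
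$$R_{k_D}\le\max_kQ_k^*-\max_k|D_k^*|\le R_{k_Q}.$$
By (A.3) and (A.4), the numerators in (c) are $G_{\lfloor n/2\rfloor}+o_P(\sqrt p)$ and $\bar G+o_P(\sqrt p)$.

*Step* 5: *asymptotic normality.* Both $G_{\lfloor n/2\rfloor}$ and $\bar G$ have the form $\kappa\sum_{l\ne l'}c_{ll'}g_{ll'}$, with symmetric deterministic coefficients $|c_{ll'}|\le1$ and $\kappa^2\sum_{l\ne l'}c_{ll'}^2\to\sigma^2$. In the first case $\sigma^2=1/16$. In the second,
$$\sigma^2=\int_0^1\!\!\int_0^1(\min\{t,t'\}-tt')^2\,dt\,dt'=\frac1{90}.$$
After division by $\sqrt p$, the form is the martingale $\sum_{l\ge2}V_l^Tb_l$, where
$$b_l=2\kappa p^{-1/2}Ah_l,\qquad h_l=\sum_{l'<l}c_{ll'}V_{l'}.$$
For a deterministic symmetric $\Xi$ with $|\Xi|_E\le C$, orthogonality gives
$$\Big\|h_l^T\Xi h_l-\sum_{l'<l}c_{ll'}^2V_{l'}^T\Xi V_{l'}\Big\|_2\le CK\sqrt p. \tag{A.5}$$

Take $\Xi=A^2$. Then $K|b_l|^2$ is at most $CK^{-1}\sum_{l'}W_{l'}$ plus a term bounded in $L^2$, so it is uniformly integrable. Hence $\sum_l|b_l|^2=O_P(1)$ and $\max_l|b_l|=o_P(1)$. The conditional Lindeberg condition now follows from the uniform integrability of $(u^TV_2)^2$.

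Take $\Xi=A\Gamma A$. The sum of the conditional variances is
$$\sum_lb_l^T\Gamma b_l=4\kappa^2\sum_{l'}\Big(\sum_{l>l'}c_{ll'}^2\Big)\frac{V_{l'}^T\Xi V_{l'}}p+O_P(p^{-1/2}).$$
The weights are $O(1/K)$ and their sum tends to $2\sigma^2$. For $l'\ge2$ the variables $V_{l'}^T\Xi V_{l'}/p$ are independent and uniformly integrable, with mean tending to one. So the sum tends to $2\sigma^2$ in probability. The martingale central limit theorem ([8], Corollary 3.1) gives the limit $N(0,2\sigma^2)$. □

## APPENDIX B: MATHEMATICAL PROOFS

**B.1. The pilot.** Put $\xi_i=\Sigma^{-1/2}Y_i$ and $A=\Sigma^{1/2}\check\Sigma^{-1}\Sigma^{1/2}$.

LEMMA B.1. *Both pilots are invertible with probability tending to one. The matrix $A$ satisfies (A.1), and $u^TAu\to1$ in probability for every deterministic sequence of unit vectors. For the robust pilot, $|A-I|_E=o_P(1)$. All this remains true if the $\xi_i$ are replaced by vectors $\tilde\xi_i$ with $N^{-1}\sum|\tilde\xi_i-\xi_i|^2=o_P(K^{-1/2})$.*

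PROOF. We first show that
$$\sup_{|u|\le2}\Big|\frac1N\sum_i\varphi(u^T\xi_i)-|u|^2\Big|=o_P(1). \tag{B.1}$$
By Lemma A.1, $E\varphi(u^T\xi_1)-|u|^2\to0$ uniformly in $|u|\le2$.

Let $(\zeta_i)$ be a stationary $(q-1)$-dependent sequence in $\mathbb R^p$, and let $\psi$ be 1-Lipschitz with $\psi(0)=0$. Split the indices into $q$ residue classes. Symmetrization and the contraction principle ([13], Lemma 6.3 and Theorem 4.12) bound the expected supremum of the centered sum over a class of size $N'$ by $C\sqrt{N'}\|\zeta_1\|_2$. Hence
$$E\sup_{|u|\le2}\Big|\frac1N\sum_i\{\psi(u^T\zeta_i)-E\psi(u^T\zeta_i)\}\Big|\le C\sqrt{qp/N}\,\rho(\zeta_1). \tag{B.2}$$

Let $\xi_i^{[r]}$ be the conditional expectation of $\xi_i$ given the innovations of batch $i$ and the $2Kr$ preceding ones. This sequence is $r$-dependent, and
$$\rho(\xi_i-\xi_i^{[r]})\le\rho_r:=(2K)^{-1/2}\sum_{j=0}^{2K-1}\delta_{2Kr+j}.$$
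The $\rho_r$ are nonincreasing, with sum $O(K^{-1/2})$. Therefore $\sum_{s\ge0}2^s\rho_{2^s-1}\le CK^{-1/2}$.

Write $\xi_i-\xi_i^{[0]}$ as the sum over $s\ge0$ of the differences $\xi_i^{[2^{s+1}-1]}-\xi_i^{[2^s-1]}$. Applying (B.2) with $\psi=|\cdot|$ to each of them gives
$$E\sup_{|u|\le2}\frac1N\sum_i|u^T(\xi_i-\xi_i^{[0]})|\le C\sum_s\rho_{2^s-1}\big(1+\sqrt{2^sp/N}\big)\le CK^{-1/2}.$$
The function $\varphi$ has Lipschitz constant $2K^{1/4}$, and $p/N=o(1/K)$ by (2.1). Applying (B.2) to the independent vectors $\xi_i^{[0]}$ shows that the centered version of (B.1) has expectation $O(K^{-1/4})$. This proves (B.1).

For the plain pilot, (B.1) gives $A^{-1}\ge(1-o_P(1))I$. For a deterministic unit vector $u$, the expectation of $u^TA^{-1}u\ge0$ tends to one by Lemma A.1(ii). So $u^TA^{-1}u\to1$ in probability. As $1/(u^TA^{-1}u)\le u^TAu\le|A|_E$, also $u^TAu\to1$. Bounded convergence on $\{|A|_E\le2\}$ gives $\operatorname{tr}A/p\to1$. On that event the eigenvalues $\lambda_i$ of $A$ satisfy
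$$\sum(\lambda_i-1)^2\le p-\operatorname{tr}A+2\sum(\lambda_i-1)_+=o_P(p).$$

For the robust pilot, (B.1) gives $J(\Sigma)=o_P(1)$, hence $J(\check\Sigma)=o_P(1)$. If $u$ is a unit eigenvector of $A$ with eigenvalue $\lambda$, then
$$\Big|\frac1N\sum_i\varphi(\sqrt\lambda\,u^T\xi_i)-1\Big|\le J(\check\Sigma).$$
The average is nondecreasing in $\lambda$. Comparison with (B.1) at vectors of length $1\pm\beta$ shows that, with probability tending to one, all eigenvalues satisfy $|\sqrt\lambda-1|\le\beta$.

Finally, the perturbation changes the average in (B.1) by $o_P(1)$ uniformly in $u$, and changes $N^{-1}\sum(u^T\xi_i)^2$ by $o_P(1)$ for deterministic $u$. Nothing else was used. □

**B.2. Proofs of Theorems 2.1 and 3.1.**

PROOF OF THEOREM 2.1. We *restart* the process on each block $I_l$, $l\ge2$. That is, for $j\in I_l$ we define $z_j^*$ by replacing all innovations before the block with an independent copy, using a new copy for each block. Put $z_j^*=z_j$ on $I_1$, and $z_j^*=0$ for the fewer than $K$ indices $j>Km$. At position $i\ge1$ of a block, $\rho(z_j-z_j^*)\le2\delta_{i-1}$. Summability of $(\delta_r)$ therefore gives
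$$\eta:=n^{-1/2}\max_k\Big|\sum_{j\le k}(z_j-z_j^*)\Big|=O_P\big(K\sqrt{p/n}\big). \tag{B.3}$$

Let $V_l(\cdot)$ be the normalized partial sums of the $z_j^*$ in block $l$. The pilot is $\mathcal F_m$-measurable, and blocks $2,\ldots,K$ are independent of $\mathcal F_m$. By Lemma B.1, Theorem A.1 applies.

The vectors $S_k$ and $u_l^\pm(k)$ do not change when a constant is added to all $x_j$. Hence $\Sigma^{-1/2}S_k$ and $\Sigma^{-1/2}u_l^\pm(k)$ differ from $\sum_lU_l$ and $U_l^\pm$ by at most $C\eta$. Moreover, $E\max_k(|U_l|+|U_l^\pm|)\le C\sqrt{p/K}$. By (2.1) and (B.3),
$$\max_k\big(|Q_k-Q_k^*|+|D_k-D_k^*|\big)=O_P\big(\eta\sqrt{Kp}+K\eta^2\big)=o_P(\sqrt p). \tag{B.4}$$
So Theorem A.1 holds for $Q_k$ and $D_k$ as well. Part (a) gives $\hat c\to1$ in probability, and (2.3) follows from Lemma B.1.

By passing to subsequences, we may assume that $p$ is constant or tends to infinity. In the first case, use part (b) and the continuity of the distributions of $\Lambda(p)$ and $\Omega(p)$ [11]. In the second,
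$$\Lambda_n-\frac p4=\frac{\max_kQ_k-\max_k|D_k|}{\hat c},\qquad \Omega_n-\frac p6=\frac{\bar Q-|\bar D|}{\hat c},$$
each with its own $\hat c$. After division by $\sqrt p$, these converge to $N(0,1/8)$ and $N(0,1/45)$ by part (c). Remark 2.1 of [2] states that $(\Lambda(p)-p/4)/\sqrt p$ and $(\Omega(p)-p/6)/\sqrt p$ have the same limits. Pólya's theorem completes the proof. □

PROOF OF THEOREM 3.1. We may take $\mu=0$. Centering by a vector $\bar y$ changes $x_j$ by $-\operatorname{vech}[\bar yy_j^T+y_j\bar y^T]$ plus a constant, and the constant has no effect. By (3.1), the full-sample mean adds $O_P(d/\sqrt n)=O_P(\sqrt{p/n})$ to $\eta$. Thus (B.4) still holds. In the pilot,
$$\frac1N\sum_i|\tilde\xi_i-\xi_i|^2=O_P(d/m)\,O_P(d)=o_P(K^{-2}).$$
Lemma B.1 applies, and the pilot is still $\mathcal F_m$-measurable. The rest of the preceding proof is unchanged. □

**B.3. Proof of Theorem 2.2.** Put $z_j=\Sigma^{-1/2}(x_j-Ex_j)$ in both regimes and restart the process on all blocks, including $I_1$. The blocks are independent of one another and of $A$, though no longer identically distributed. Since $\Sigma''\le C\Sigma$, we still have (B.3), $\rho(V_l(r))\le C$ and $EW_l\le C$. Thus (B.4) holds for the statistics $Q_k^0,D_k^0$ formed from the centered variables $x_j-Ex_j$.

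Condition on $A$, with $|A|_E\le2$. Each inner product between two different blocks in $Q_k^*$ or $D_k^*$ has $L^2$-norm at most $C\sqrt p/K$. Those in $Q_k^*$ are orthogonal, and $D_k^*$ contains only $3K$ of them. Also $\sum_l\langle U_l,U_l\rangle$ is nonnegative, with mean at most $Cp$. Averaging over $k$ gives
$$\bar Q^0-\bar D^0=O_P(\sqrt p),\qquad -O_P(\sqrt p)\le\bar D^0\le O_P(p).$$

Let $v=\sqrt n\,\Sigma^{-1/2}\Delta$, so that $|v|^2=\nu_n$. The break adds $-\psi_kv$ to $\Sigma^{-1/2}S_k$, where
$$\psi_k=\min\{k,k^*\}(n-\max\{k,k^*\})/n^2.$$
To $\Sigma^{-1/2}u_l^\pm(k)$ it adds a multiple of $v$ with coefficient at most $1/K$ in absolute value. This coefficient vanishes unless $I_l$ contains or neighbors the break, or $l\in\{1,K\}$.

The inner products of $v$ with $\sum_lU_l$ and with $U_l^\pm$ have conditional $L^2$-norm $O(\sqrt{\nu_n})$. Undoing the restart changes them by $O(\eta\sqrt{\nu_n})$, and $\eta=o_P(1)$. Lemma B.1 gives $\langle v,v\rangle=(1+o_P(1))\nu_n$. Hence
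$$\bar Q=\bar Q^0+\Big(\frac{\theta^2(1-\theta)^2}3+o_P(1)\Big)\nu_n,\qquad \bar D=\bar D^0+O_P\big(\nu_nK^{-2}+\sqrt{\nu_n}\big).$$
As $\nu_n/\sqrt p\to\infty$, we obtain $\bar Q-|\bar D|\ge c\nu_n$ with probability tending to one. Moreover, $|\bar D|=O_P(p+\nu_nK^{-2}+\sqrt{\nu_n})$. Therefore
$$\frac{\Omega_n-p/6}{\sqrt p}=\frac{\sqrt p\,(\bar Q-|\bar D|)}{6|\bar D|}\to\infty$$
in probability. □

**B.4. Proof of Theorem 2.3.** We use the usual comparison with a mixture, as in [4]. Write $d=2r$ and $y=(a,b)$ with $a,b\in\mathbb R^r$. Let $P_0=N(0,I)$, and let $\omega_0$ be the cosine of the angle between two independent standard Gaussian vectors in $\mathbb R^r$.

Take $h\ge0$ with $Eh(\omega_0)=1$ and $\|h\|^2:=Eh(\omega_0)^2<\infty$. For $O\in SO(r)$, let $P_{O,h}$ have density $h\big(a^TOb/(|a||b|)\big)$ with respect to $P_0$. This law is centered. Let $h_k$ be the coefficients of $h$ in the orthonormal polynomials of $\omega_0$; the first of these polynomials is $\sqrt r\,\omega_0$.

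LEMMA B.2. *Draw $O$ from Haar measure. Given $O$, draw $2n$ independent observations, each from $P_{O,h}$ or $P_{O,h(-\cdot)}$ in a fixed pattern. For large $r$, the $\chi^2$-divergence of this mixture from $P_0^{2n}$ satisfies*
$$1+\chi^2\le E\exp\Big\{CnX^2\Big(\frac{h_1^2}r+\frac{h_3^2}{r^{3/2}}+\frac{\|h-1\|^2}{r^2}\Big)\Big\},$$
*where $X\ge1$ is a random variable with $E\exp(cX^2)\le C$.*

PROOF. Let $L_k$ be the Gegenbauer polynomials of the sphere $S^{r-1}$, with $L_k(1)=1$. The Funk–Hecke formula ([1], Chapter 2) gives
$$1+\chi^2=E_Z\Big(1+\sum_{k\ge1}h_k^2\,E_uL_k(u^TZu)\Big)^{2n},$$
where $Z$ is Haar distributed on $SO(r)$ and $u$ is uniform on $S^{r-1}$. The pattern is irrelevant because reflecting $h$ does not change $h_k^2$. The expression in parentheses is nonnegative, being the integral of a product of densities.

Put $X=1+|\operatorname{tr}Z|+|\operatorname{tr}Z^2|$. The two traces have means 0 and 1 and are $2\sqrt r$-Lipschitz in the Frobenius norm. A 1-Lipschitz function on $SO(r)$ deviates from its mean by more than $x$ with probability at most $2e^{-crx^2}$ ([16], Theorem 5.17). Hence $E\exp(cX^2)\le C$.

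From $L_1(x)=x$ and $L_2(x)=(rx^2-1)/(r-1)$ we get
$$E_uL_1(u^TZu)=\frac{\operatorname{tr}Z}r,\qquad E_uL_2(u^TZu)=\frac{(\operatorname{tr}Z)^2+\operatorname{tr}Z^2-2}{(r+2)(r-1)}.$$
Laplace's formula ([1], Chapter 2) states that $L_k(x)=E(x+i\sqrt{1-x^2}\,\zeta)^k$, where $\zeta$ is a coordinate of a uniform point of $S^{r-2}$. The base has modulus at most one. So, for $j\in\{3,4\}$ and all $k\ge j$,
$$|L_k(x)|\le C(|x|^j+r^{-j/2}).$$
Concentration on the sphere gives $E_u|u^TZu|^j\le C(|\operatorname{tr}Z/r|^j+r^{-j/2})$, and $|\operatorname{tr}Z/r|\le1$. Thus $|E_uL_k(u^TZu)|$ is at most $CX^2r^{-3/2}$ for $k=3$, and at most $CX^2r^{-2}$ for $k=2$ and $k\ge4$. Now use $1+x\le e^x$. □

PROOF OF PART (i). Pass to a subsequence on which $n/r^2$ is bounded. For a fixed $\beta\le1/2$, let $h=1+\beta$ where $|\omega_0|$ is below its median and $h=1-\beta$ elsewhere. Since $1/2\le h\le3/2$, the variance and the fourth central moment of any quadratic form in $y$ are comparable to their Gaussian values. So i.i.d. samples from $P_{O,h}$ satisfy Assumption 2.1, uniformly in $O$.

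As $h$ is even, Lemma B.2 gives $\chi^2\le1/4$ when $\beta$ is small. The total variation distance between the mixture and $P_0^{2n}$ is then at most $1/4$.

On the other hand, $a^TOb$ is a linear function of $\operatorname{vech}[yy^T]$. Its variance is $r$ under $P_0$, and $r^2E[\omega_0^2h(\omega_0)]\le r(1-c\beta)$ under $P_{O,h}$. Suppose that an estimator satisfies (2.3) under $P_0$ and along every sequence $P_{O_n,h}$, hence uniformly in $O$. Consider the event that it lies within relative distance $c\beta/4$ of the Gaussian value of $\Sigma$. Its probability tends to one under $P_0^{2n}$ and to zero under the mixture. This is a contradiction. □

PROOF OF PART (ii). Choose $\tau\to0$ so slowly that
$$\frac n{\tau r^2}\to0,\qquad \tau^2\sqrt r\to\infty,\qquad \gamma^2:=\frac r{n\tau}\to0 .$$
Choose $h$ so that the cosine $\omega$ under $P_{I,h}$ makes $\sqrt r\,\omega$ have density $(1+\gamma x/\tau)/(2\tau)$ on $[-\tau,\tau]$. Use $h$ up to time $\lfloor n/2\rfloor$ and $h(-\cdot)$ afterwards.

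The density of $\sqrt r\,\omega_0$ is bounded below on $[-1,1]$. Therefore
$$\|h\|^2\le C/\tau,\qquad h_1=\gamma\tau/3,\qquad h_3^2\le C\gamma^2/\tau .$$
The exponent in Lemma B.2 is $o(1)X^2$, so $\chi^2\to0$. The power averaged over $O$ is thus at most $\alpha+o(1)$, and the same is true for some $O=O_n$.

It remains to check Assumption 2.2 and the size of the break. By invariance we may take $O=I$. Every quadratic form in $y$ can be written as
$$q=q^0+\lambda_1|a|^2+\lambda_2|b|^2+\lambda_3a^Tb,\qquad q^0=a^TM_1a+b^TM_2b+a^TM_3b,$$
with traceless $M_i$ and symmetric $M_1,M_2$. By rotation invariance, $q^0$ has conditional mean zero given $(|a|,|b|,\omega)$. It is therefore uncorrelated with the rest of $q$.

Let $g_1,g_2$ be independent standard Gaussian vectors with cosine $\omega_0$, independent of $\omega$. We can realize $(a,b)$ as
$$a=g_1,\qquad b=\alpha_1g_2+\alpha_2g_1,\qquad \alpha_1=\sqrt{\frac{1-\omega^2}{1-\omega_0^2}},\qquad \alpha_2=(\omega-\alpha_1\omega_0)\frac{|g_2|}{|g_1|}.$$
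Here $\|\alpha_1-1\|_{16}+\|\alpha_2\|_{16}=O(r^{-1/2})$. Let $\sigma^2=\sum|M_i|_F^2$. Gaussian forms $g_i^TMg_j$ with traceless $M$ have $L^8$-norm at most $C|M|_F$, so
$$\|q^0(a,b)-q^0(g_1,g_2)\|_4\le Cr^{-1/2}\sigma.$$
Consequently both $\|q^0\|_2$ and $\|q^0\|_4$ are of exact order $\sigma$.

The variables $|a|$, $|b|$ and $\omega$ are independent, and $\sqrt r\,\omega/\tau$ is bounded, with mean $\pm\gamma/3$ and second moment $1/3$. After centering, the variables
$$|a|^2/\sqrt{2r},\qquad |b|^2/\sqrt{2r},\qquad a^Tb/(\tau\sqrt{r/3})$$
thus have bounded fourth moments and a covariance matrix tending to $I$. In both regimes we conclude that
$$\operatorname{Var}q\asymp\sigma^2+r(\lambda_1^2+\lambda_2^2+\tau^2\lambda_3^2),\qquad E(q-Eq)^4\le C(\operatorname{Var}q)^2 .$$
This gives Assumption 2.2. Finally, the mean of $a^Tb$ changes by at least $c\gamma$ standard deviations. Hence $\nu_n\ge cn\gamma^2=cr/\tau$, while $\sqrt p\asymp r$. □

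**B.5. Proof of Theorem 4.1.** Let $(f_a,g_a)$, $a\le d$, be independent pairs of centered variables. Decompose $f^TMg-Ef^TMg$ into the martingale differences
$$M_{aa}(f_ag_a-Ef_ag_a)+f_a\sum_{b<a}M_{ab}g_b+g_a\sum_{b<a}M_{ba}f_b.$$
Two applications of Burkholder's inequality give, for $q\in\{2,4\}$,
$$\|f^TMg-Ef^TMg\|_q\le C|M|_F\max_a\|f_a\|_{2q}\max_a\|g_a\|_{2q}. \tag{B.5}$$

Since $\Sigma\ge cI$, for $|u|=1$ we have $u^Tz_0=y_0^TMy_0-Ey_0^TMy_0$ with $|M|_F\le C$. This is the sum over $l,l'$ of the centered forms $e_{-l}^TC_l^TMC_{l'}e_{-l'}$, whose matrices have Frobenius norm at most $Cc_lc_{l'}$.

Drop the terms with $\max\{l,l'\}>r/2$, and replace $e$ by $e^{(\lfloor r/2\rfloor)}$ in the others. The result depends only on the last $r+1$ innovations. By (B.5) with $q=2$, the error is at most $C(b_{\lfloor r/2\rfloor}+\sum_{l>r/2}c_l)$, which is summable in $r$. This proves Assumption 2.1(a).

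For part (b), replace each $e_{j,a}$ by its centered truncation at a fixed level. By (B.5), the resulting form is bounded in $L^4$, and the $L^2$-error is uniformly small when the level is large.

Finally, the martingale decomposition in Lemma A.1, applied to each coordinate of $e_j$, bounds the $L^2$-norm of $\max_{k\le r}|\sum_{j\le k}e_j|$ by $C\sqrt{rd}$. Summing over the filter gives (3.1). □

## REFERENCES

[1] ATKINSON, K. and HAN, W. (2012). *Spherical Harmonics and Approximations on the Unit Sphere: An Introduction.* Springer, Heidelberg.

[2] AUE, A., HÖRMANN, S., HORVÁTH, L. and REIMHERR, M. (2009). Break detection in the covariance structure of multivariate time series models. *Ann. Statist.* **37** 4046–4087.

[3] BAI, Z. and SARANADASA, H. (1996). Effect of high dimension: By an example of a two sample problem. *Statist. Sinica* **6** 311–329.

[4] CAI, T. T. and MA, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. *Bernoulli* **19** 2359–2388.

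[5] CHEN, S. X. and QIN, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* **38** 808–835.

[6] GAO, H., WANG, R. and SHAO, X. (2023). Dimension-agnostic change point detection. arXiv:2303.10808.

[7] GUPTA, A. and SEO, M. H. (2023). Robust inference on infinite and growing dimensional time-series regression. *Econometrica* **91** 1333–1361.

[8] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[9] HANNAN, E. J. (1973). Central limit theorems for time series regression. *Z. Wahrsch. Verw. Gebiete* **26** 157–170.

[10] JIRAK, M. (2012). Change-point analysis in increasing dimension. *J. Multivariate Anal.* **111** 136–159.

[11] KIEFER, J. (1959). $K$-sample analogues of the Kolmogorov–Smirnov and Cramér–v. Mises tests. *Ann. Math. Statist.* **30** 420–447.

[12] KOLTCHINSKII, V. and MENDELSON, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.

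[13] LEDOUX, M. and TALAGRAND, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

[14] LI, H. (2026). Detecting structural changes in high-dimensional multivariate regression models. arXiv:2609.28462.

[15] LI, J., XU, M., ZHONG, P.-S. and LI, L. (2019). Change point detection in the mean of high-dimensional time series data under dependence. arXiv:1903.07006.

[16] MECKES, E. S. (2019). *The Random Matrix Theory of the Classical Compact Groups.* Cambridge Univ. Press, Cambridge.

[17] MENDELSON, S. and ZHIVOTOVSKIY, N. (2020). Robust covariance estimation under $L_4$–$L_2$ norm equivalence. *Ann. Statist.* **48** 1648–1664.

[18] MIES, F. and STELAND, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. *Bernoulli* **29** 3114–3140.

[19] WANG, R., ZHU, C., VOLGUSHEV, S. and SHAO, X. (2022). Inference for change points in high-dimensional data via self-normalization. *Ann. Statist.* **50** 781–806.

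[20] WANG, X., ZHOU, L., LIU, J. and FENG, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.
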